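# A short proof that Turner doubles are maximal symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evseev and Kleshchev proved that, for $d\le n$, the Turner double $D^A(n,d)$ is a maximal symmetric subalgebra of its divided power version. We deduce this from Nakayama's lemma and one identity among matrix units. The proof uses no grading argument, centres, quasi-units or Schur–Weyl duality. It extends to self-injective algebras and, over $\mathbb Z_p$, to the range $d\le n(p-1)$. We also give short proofs of their realization and generation theorems for doubles.

## 1. The theorem, earlier proofs, and what is new

Throughout, $\mathcal O$ is an integral domain of characteristic zero with fraction field $K$. Superalgebras denoted $A$ or $X$ are unital and free of finite rank over $\mathcal O$. The Turner double $D^A(n,d)$ and its divided power version ${}'D^A(n,d)$ are defined in §3. The following is the central result of [EK] and a key step in the proof of Turner's conjecture [EK2].

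**Theorem 1** ([EK, Theorem B and Theorem 6.6]). *Let $\mathcal O$ be a principal ideal domain, let $d\le n$, and let $C$ be an $\mathcal O$-subalgebra with*
$$D^A(n,d)\subseteq C\subseteq {}'D^A(n,d).$$
*If $C/\mathfrak mC$ is a symmetric algebra for every maximal ideal $\mathfrak m$ of $\mathcal O$, then $C=D^A(n,d)$.*

The subalgebra $C$ is not assumed to be compatible with any grading.

**Earlier proofs.** I know of two: the original one, and Kleshchev's 2024 version [Kl], which turns it into a general criterion for graded orders. Let $S$ be the degree zero part of the double. Both proofs have four stages.

1. Use the grading to show that, modulo $\mathfrak m$, the top degree part of $C$ is dual to $S$.
2. Dualize to obtain an ideal of $S$ that contains a certain idempotent $e=\xi_\omega$ and has a central generator modulo $\mathfrak m$.
3. Prove that $e$ is a *quasi-unit*: every central element of $S/\mathfrak mS$ dividing $e$ is invertible. This uses Schur–Weyl duality with a wreath product over the residue field, its permutation modules, and the identification of $eSe$ with that wreath product. See [EK, §§5.1–5.3] and [Kl, §3.1].
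4. Pass from the top degree to all of $C$ by an extremal counterexample argument.

**What is new.** We keep from [EK] the idempotent $e$ and the idea of placing it in a principal ideal, and we make two changes.

- We use the conductor of the whole algebra $C$ into the double. It is locally principal directly from the hypothesis, and it contains $1$ exactly when the theorem holds. This replaces stages 1, 2 and 4.
- We invert its generator by the determinant trick. This replaces stage 3. It requires only that $e$ generate the unit ideal *over $K$*, which is a one-line identity.

The complete proof is in §§2–3. Since centrality is never used, the proof allows "Frobenius" in place of "symmetric". Theorem 3 in §4 weakens this further to "self-injective" and relaxes the conditions on $n$ and $\mathcal O$. In §5 we prove the other two headline results of [EK], Theorems A and C. No result of [EK] or [Kl] is used in any proof.

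## 2. A lemma on orders

An *order* in a finite-dimensional $K$-algebra $B$ is a unital $\mathcal O$-subalgebra that spans $B$ and is finitely generated and projective over $\mathcal O$. A linear form $t:B\to K$ is *symmetrizing* for an order $D$ if $(x,y)\mapsto t(xy)$ restricts to a perfect symmetric pairing $D\times D\to\mathcal O$. In that case
$$D=\{x\in B: t(xD)\subseteq\mathcal O\}.$$
A finite-dimensional algebra $\Lambda$ over a field is *Frobenius* if $\Lambda^*\cong\Lambda$ as right modules. Symmetric algebras are Frobenius.

We use the determinant trick [AM, Corollary 2.5]: if $M$ is a finitely generated module over a commutative ring $R$, and $z\in R$ satisfies $zM=M$, then $(1-zq)M=0$ for some $q\in R$.

**Lemma 2.** *Let $D\subseteq C$ be orders in $B$, and let $t$ be symmetrizing for $D$. Suppose that an idempotent $e\in C$ satisfies*
$$BeB=B\qquad\text{and}\qquad t(eC)\subseteq\mathcal O .$$
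*If $C/\mathfrak mC$ is Frobenius for every maximal ideal $\mathfrak m$, then $C=D$.*

*Proof.* The hypotheses survive localization and the conclusion can be checked locally. So assume that $\mathcal O$ is local with maximal ideal $\mathfrak m$. Put
$$I=\{x\in B: t(xC)\subseteq\mathcal O\}.$$
Then $e\in I\subseteq D$. Since $t(xy)=t(yx)$, the set $I$ is a two-sided ideal of $C$.

The map $x\mapsto t(x\,\cdot)$ identifies $I$ with $C^*=\operatorname{Hom}_{\mathcal O}(C,\mathcal O)$ as a $C$-bimodule. Hence
$$I/\mathfrak mI\cong (C/\mathfrak mC)^*\cong C/\mathfrak mC$$
as right modules. By Nakayama's lemma, $I=zC$ for some $z\in I$.

Since $e\in I$, we have $zCe=Ie=Ce$. The determinant trick, applied to the $\mathcal O[z]$-module $Ce$, gives $q\in\mathcal O[z]$ with $(1-zq)Ce=0$. Thus $1-zq$ annihilates $BeB=B$. Therefore $1=zq\in I$, and $C=I\subseteq D$. ∎

The ideal $I$ is the conductor of $C$ into $D$. Its description as a dual lattice is classical and is known as Jacobinski's conductor formula; see [Ne, Theorem 4.3].

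## 3. Proof of Theorem 1

### Definitions

We recall the definitions from [Tu, EK], writing $\Gamma$ for the functor called $\mathtt{Inv}$ in [EK]. Tensor products, their pairings, and place permutations follow the Koszul sign rule. A bar denotes parity.

For a free supermodule $V$ of finite rank, put $\Gamma^mV=(V^{\otimes m})^{\mathfrak S_m}$ and $\Gamma V=\bigoplus_m\Gamma^mV$. This space carries the deconcatenation coproduct $\Delta\xi=\sum\xi_{(1)}\otimes\xi_{(2)}$. It also carries the associative, supercommutative shuffle product $*$, for which
$$v_1*\cdots*v_m=\sum_{\sigma\in\mathfrak S_m}(v_1\otimes\cdots\otimes v_m)^\sigma\qquad(v_k\in V).$$
Let $V^{*m}$ be the span of these elements.

Fix a homogeneous basis $b_1,\dots,b_l$ of $V$. A *multi-index* is a tuple $c\in\mathbb Z_{\ge0}^l$ with $c_k\le1$ whenever $b_k$ is odd. Put $|c|=\sum c_k$ and $c!=\prod c_k!$. The signed orbit sums
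$$b^{[c]}=b_1^{\otimes c_1}*\cdots*b_l^{\otimes c_l}$$
form a basis of $\Gamma V$. A shuffle product of basis vectors vanishes if an odd vector is repeated. Otherwise it equals $\pm c!\,b^{[c]}$, where $c$ records the multiplicities. Hence
$$V^{*m}=\operatorname{span}_{\mathcal O}\{c!\,b^{[c]}:|c|=m\}.\tag{1}$$

Now let $V=X$ be a superalgebra. Each $\Gamma^mX$ is a subalgebra of $X^{\otimes m}$. Its dual $H^m=(\Gamma^mX)^*$ is a bimodule over it, via
$$\langle x\cdot\xi,\eta\rangle=\langle x,\xi\eta\rangle,\qquad \langle\eta,\xi\cdot x\rangle=\langle\eta\xi,x\rangle.\tag{2}$$
Here $\langle x,\xi\rangle$ and $\langle\xi,x\rangle$ both mean $x(\xi)$. These products, actions and pairings are declared to be zero between different degrees $m$.

Give $H=\bigoplus_mH^m$ the product dual to $\Delta$. Thus, for $f_k\in X^*$, the product $f_1\cdots f_m$ is the restriction of $f_1\otimes\cdots\otimes f_m$ to $\Gamma^mX$. If $\beta_1,\dots,\beta_l$ is the basis dual to $b_1,\dots,b_l$, then the monomials $\beta^c$ satisfy
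$$\langle\beta^c,b^{[c']}\rangle=\pm\delta_{c,c'}.\tag{3}$$
So $H$ is the symmetric superalgebra on $X^*$. Its divided power version ${}'H\subseteq K\otimes H$ is the $\mathcal O$-span of the elements $\beta^c/c!$.

The two doubles are
$$D^dX=\bigoplus_{i=0}^d\Gamma^{d-i}X\otimes H^i,\qquad {}'D^dX=\bigoplus_{i=0}^d\Gamma^{d-i}X\otimes{}'H^i,$$
with product
$$(\xi\otimes x)(\eta\otimes y)=\sum(-1)^{\bar\xi_{(1)}(\bar\xi_{(2)}+\bar\eta+\bar x)+\bar\eta_{(1)}\bar x}\;\xi_{(2)}\eta_{(1)}\otimes(x\cdot\eta_{(2)})(\xi_{(1)}\cdot y).\tag{4}$$

They are orders in the same $K$-algebra. The statement of Theorem 1 presupposes this, and §5 proves it independently. Directly from (4), the identity element is $1_X^{\otimes d}\otimes1$, and $\xi\mapsto\xi\otimes1$ embeds $\Gamma^dX$ as a unital subalgebra.

Finally, $D^A(n,d)=D^dM_n(A)$ and ${}'D^A(n,d)={}'D^dM_n(A)$.

### The proof

Let $X=M_n(A)$, $D=D^dX$ and $B=K\otimes D$. Over a principal ideal domain, the intermediate algebra $C$ is an order. We check the remaining hypotheses of Lemma 2.

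**Step 1: Turner's symmetrizing form** [Tu]. Define
$$t(\xi\otimes x)=\langle\xi,1\rangle\,\langle x,1_X^{\otimes d}\rangle,$$
where $1\in H^0$. Apply $t$ to (4). Only the term with $\xi_{(2)}=\eta_{(1)}=1\in\Gamma^0X$ can contribute, and it gives
$$t\big((\xi\otimes x)(\eta\otimes y)\big)=(-1)^{\bar\xi(\bar\eta+\bar x)}\big\langle(x\cdot\eta)(\xi\cdot y),1_X^{\otimes d}\big\rangle=\langle x,\eta\rangle\langle\xi,y\rangle.\tag{5}$$
The sign disappears because $\langle x,\eta\rangle=0$ unless $\bar x=\bar\eta$. The right side is symmetric, and it pairs $\Gamma^{d-i}X\otimes H^i$ perfectly with $\Gamma^iX\otimes H^{d-i}$. So $t$ is symmetrizing for $D$.

**Step 2: an idempotent with $BeB=B$.** Let $E_{ij}\in X$ be the matrix units, which are even. Since $d\le n$, for each $\mathbf r\in\{1,\dots,n\}^d$ we can form the elements
$$u_{\mathbf r}=E_{r_11}*\cdots*E_{r_dd},\qquad v_{\mathbf r}=E_{1r_1}*\cdots*E_{dr_d}$$
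of $\Gamma^dX\subseteq D$. Expand $u_{\mathbf r}v_{\mathbf s}$ as a sum over pairs of permutations. A term vanishes unless the two permutations agree, so
$$u_{\mathbf r}v_{\mathbf s}=E_{r_1s_1}*\cdots*E_{r_ds_d}.$$
Put $e=E_{11}*\cdots*E_{dd}=u_{(1,\dots,d)}=v_{(1,\dots,d)}$. The formula gives $e^2=e$ and $u_{\mathbf r}e=u_{\mathbf r}$. It also gives
$$\sum_{\mathbf r}u_{\mathbf r}\,e\,v_{\mathbf r}=\sum_{\mathbf r}E_{r_1r_1}*\cdots*E_{r_dr_d}=1_X*\cdots*1_X=d!\,1_X^{\otimes d}.$$
Hence $BeB=B$.

**Step 3: $t(eC)\subseteq\mathcal O$.** By (1) and (3), we have $\langle X^{*d},{}'H\rangle\subseteq\mathcal O$, since the factorials cancel. As $e\in X^{*d}$, formula (5) gives $t(e\,{}'D^dX)\subseteq\mathcal O$. In particular $t(eC)\subseteq\mathcal O$.

Lemma 2 now gives $C=D$. This proves Theorem 1. ∎

## 4. Stronger statements

**Theorem 3.** *Let $\mathcal O$ be any domain of characteristic zero in which $\lceil d/n\rceil!$ is invertible. Let $C$ be an order with $D^A(n,d)\subseteq C\subseteq{}'D^A(n,d)$. If $C/\mathfrak mC$ is self-injective for every maximal ideal $\mathfrak m$, then $C=D^A(n,d)$.*

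For $d\le n$ the invertibility condition is vacuous. For $\mathcal O=\mathbb Z_p$ it says $d\le n(p-1)$, a bound that also occurs in work on the dominant dimension of classical Schur algebras [Fa]. Some restriction is necessary: [EK, §6.2] gives a counterexample with $A=\mathcal O=\mathbb Z$, $n=1$ and $d=3$.

*Proof.* We first show that Lemma 2 holds with "self-injective" in place of "Frobenius". In its proof, put $\Lambda=C/\mathfrak mC$, so that $I/\mathfrak mI\cong\Lambda^*$ as bimodules.

The Nakayama functor $-\otimes_\Lambda\Lambda^*$ gives a bijection from the isomorphism classes of indecomposable projective modules to those of indecomposable injective modules. For self-injective $\Lambda$ this is a permutation of a finite set. Hence $(\Lambda^*)^{\otimes_\Lambda k}\cong\Lambda$ as right modules for some $k\ge1$.

Multiplication maps this tensor power onto $I^k/\mathfrak mI^k$. So $I^k=zC$ for some $z$, by Nakayama's lemma. Since $e\in I^k\subseteq D$, the last paragraph of the proof of Lemma 2 applies with $I^k$ in place of $I$.

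It remains to choose $e$. Let $\lambda$ be the partition of $d$ into $n$ nonnegative parts that differ by at most one. Take the weight idempotent
$$e=E_{11}^{\otimes\lambda_1}*\cdots*E_{nn}^{\otimes\lambda_n}.$$
Each $\lambda_i!$ is invertible in $\mathcal O$. So $e\in X^{*d}$, and Step 3 applies unchanged.

The element $e$ lies in the classical Schur algebra $\Gamma^dM_n(\mathbb Q)$, which is a unital subring of $B$. We use the following standard facts [Gr, Fu]. This algebra is semisimple, and its simple modules $L(\mu)$ are indexed by the partitions $\mu$ of $d$ with at most $n$ parts. The dimension of $eL(\mu)$ is the Kostka number $K_{\mu\lambda}$, which is positive when $\mu$ dominates $\lambda$.

Every such $\mu$ dominates our $\lambda$. Thus $e$ annihilates no simple module and so generates the unit ideal. Hence $BeB=B$, and the lemma applies. ∎

The argument also works for generalized Schur algebras that do not come from doubles.

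**Corollary 4.** *Let $d\le n$ and $X=M_n(A)$. Let $D$ and $C$ be orders with $X^{*d}\subseteq D\subseteq C\subseteq\Gamma^dX$. If $D$ has a symmetrizing form and every $C/\mathfrak mC$ is self-injective, then $C=D$.*

*Proof.* Take $e$ as in Step 2, so that $e$ generates the unit ideal of $K\otimes\Gamma^dX$. For $s\in\Gamma^dX$, invariance of $s$ gives
$$es=\sum_\sigma\big((E_{11}\otimes\cdots\otimes E_{dd})s\big)^\sigma\in X^{*d}\subseteq D.$$
So $t(eC)\subseteq\mathcal O$ for any symmetrizing form $t$ of $D$. Apply the self-injective version of Lemma 2. ∎

The algebras $T^A_{\mathfrak a}(n,d)$ of Kleshchev and Muth [KM] are defined by bases $m_c\,b^{[c]}$ with $m_c$ dividing $c!$. By (1) they contain $X^{*d}$, so Corollary 4 applies whenever they are symmetric. This covers the examples in [Kl, §3.2]. The abstract criterion of [Kl] has different hypotheses from Lemma 2, and we do not claim to subsume it.

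## 5. Realization, generation and Schur–Weyl duality

This section uses only the definitions in §3.

Let $X$ be any superalgebra. Its trivial extension is $T=X\oplus X^*$, with product
$$(a+f)(a'+f')=aa'+(f\cdot a'+a\cdot f').$$
Define a $K$-linear map $\kappa$ on $K\otimes H$ by $\kappa(f_1\cdots f_m)=f_1*\cdots*f_m$. Then $\kappa(\beta^c/c!)=\beta^{[c]}$.

**Theorem 5** ([EK, Theorem A]).

1. *The map $\varphi:{}'D^dX\to\Gamma^dT$, $\xi\otimes x\mapsto\xi*\kappa(x)$, is an isomorphism of superalgebras.*
2. *For $d\ge1$, the subalgebra $\varphi(D^dX)$ is generated by $\Gamma^dX_{\bar0}$ and the elements $L(y)=y*1^{\otimes(d-1)}$ with $y\in T$.*

Taking the direct sum over $d$ gives the formulation in [EK]. The proof there uses a sequence of signed identities relating $*$, $\Delta$ and the product, followed by a double induction. We compute with generic elements instead, using classical polarization in the form of the "even rules" principle [DM, §1.7].

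*Proof of part 1.* The map $\varphi$ is even, and it sends the basis $b^{[c]}\otimes\beta^{c'}/c'!$ to the orbit basis $b^{[c]}*\beta^{[c']}$ of $\Gamma^dT$. So it is bijective. We check multiplicativity over $K$.

Extend scalars to a free supercommutative $K$-algebra on infinitely many even and odd variables. Extend all multilinear maps by the Koszul rule, treating $\langle x,\xi\rangle$ and $\langle\xi,x\rangle$ as two separate pairings. The formulas (2) involve no reordering of symbols, and the sign in (4) is the Koszul sign of its reordering. These formulas therefore remain valid, and on even elements they involve no signs.

A *generic element* of a supermodule with basis $(b_k)$ is $v=\sum\theta_kb_k$, where the $\theta_k$ are fresh variables with $\bar\theta_k=\bar b_k$. It is even, and
$$v^{\otimes m}=\sum_{|c|=m}\pm\,\theta^c\,b^{[c]}.\tag{6}$$

Let $a$ and $f$ be even elements of the scalar extensions of $X$ and $X^*$, and let $v$ be generic in $X$. Then
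$$\langle f^m\cdot a^{\otimes m},v^{\otimes m}\rangle=\langle f^m,(av)^{\otimes m}\rangle=\langle f,av\rangle^m=\langle(f\cdot a)^m,v^{\otimes m}\rangle.$$
By (6), this proves $f^m\cdot a^{\otimes m}=(f\cdot a)^m$. Using the other pairing gives $a^{\otimes m}\cdot f^m=(a\cdot f)^m$ in the same way.

For an even element $w=a+f$, put
$$P(w)=\sum_{i=0}^da^{\otimes(d-i)}\otimes\frac{f^i}{i!}.$$
Then
$$\varphi(P(w))=\sum_{i=0}^da^{\otimes(d-i)}*f^{\otimes i}=w^{\otimes d}.$$

Let $w'=a'+f'$ also be even. Since $\Delta(a^{\otimes m})=\sum_ja^{\otimes j}\otimes a^{\otimes(m-j)}$, formula (4) and the binomial theorem give
$$P(w)P(w')=\sum_{i+j\le d}(aa')^{\otimes(d-i-j)}\otimes\frac{(f\cdot a')^i}{i!}\,\frac{(a\cdot f')^j}{j!}=P(ww').$$
Therefore
$$\varphi\big(P(w)P(w')\big)=(ww')^{\otimes d}=\varphi(P(w))\,\varphi(P(w')).$$

Now take $w$ and $w'$ generic in $T$, in disjoint sets of variables. By (6) and the bijectivity of $\varphi$, the coefficients of $P(w)$ form a basis, and so do those of $P(w')$. Comparing coefficients shows that $\varphi$ is multiplicative. ∎

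This argument also proves that (4) is associative and that ${}'D^dX$ is closed under it. Closure of $D^dX$ is immediate from (4).

*Proof of part 2.* By definition, $\bigoplus_d\varphi(D^dX)$ is generated under $*$ by $\Gamma X$ and $X^*$. An odd basis vector occurs at most once in each $b^{[c]}$, so this space is also generated under $*$ by $\Gamma X_{\bar0}$ and $T$. That is,
$$\varphi(D^dX)=\sum_{i=0}^dF_i,\qquad\text{where }F_i=\Gamma^{d-i}X_{\bar0}*T^{*i}.$$
In particular, $\varphi(D^dX)$ contains the proposed generators, and hence the subalgebra $G$ that they generate. We prove $F_i\subseteq G$ by induction on $i$. The case $i=0$ is clear.

Suppose that $F_i\subseteq G$ with $i<d$, and put $m=d-i-1$. Work with formal power series over $\mathcal O$ in commuting variables $\theta_k$. Set
$$a=1+\sum_k\theta_kb_k,$$
where $b_k$ runs over a basis of $X_{\bar0}$. The series $a$ is invertible, and $a^{-1}$ has coefficients in $X_{\bar0}$.

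Take homogeneous $y,y_1,\dots,y_i\in T$ and put $h=ya^{-1}$. Left multiplication by $L(h)$ multiplies each tensor factor in turn by $h$, with Koszul signs, and commutes with place permutations. Since $ha=y$, we obtain
$$
\begin{aligned}
L(h)\big(a^{\otimes(m+1)}*y_1*\cdots*y_i\big)={}&a^{\otimes m}*y*y_1*\cdots*y_i\\
&+\sum_{j=1}^i\pm\,a^{\otimes(m+1)}*y_1*\cdots*(hy_j)*\cdots*y_i .
\end{aligned}
$$

The coefficients of the left side lie in $L(T)F_i\subseteq G$. The coefficients of the last sum lie in $F_i\subseteq G$. So all coefficients of $a^{\otimes m}*y*y_1*\cdots*y_i$ lie in $G$.

For $|c|=m$, the coefficient of $\theta^c$ in $a^{\otimes m}$ is $b^{[c]}$, and these elements span $\Gamma^mX_{\bar0}$. Hence $F_{i+1}\subseteq G$. ∎

For completeness we include the remaining theorem of [EK]. Its proof there is already short, and ours is the same. It works over any commutative ground ring.

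**Theorem 6** ([EK, Theorem C]). *Let $V=A^{\oplus n}$ and $W=A^{\otimes d}\rtimes\mathfrak S_d$. The natural left action of $\Gamma^dM_n(A)$ on $V^{\otimes d}$ commutes with the right action of $W$, and it gives an isomorphism $\Gamma^dM_n(A)\cong\operatorname{End}_W(V^{\otimes d})$.*

*Proof.* The right $A^{\otimes d}$-module $V^{\otimes d}$ is free on the $n^d$ tensor products of standard basis vectors, all of which are even. So the natural action identifies
$$M_n(A)^{\otimes d}=M_{n^d}(A^{\otimes d})=\operatorname{End}_{A^{\otimes d}}(V^{\otimes d}).$$
For $\xi$ in this algebra and $v\in V^{\otimes d}$, we have $(\xi v)^\sigma=\xi^\sigma v^\sigma$. Thus $\xi$ also commutes with $\mathfrak S_d$ exactly when $\xi$ is invariant. ∎
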